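\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\setlist{noitemsep,topsep=4pt}

\title{An elementary proof of the functional limit theorem\\ for the fractional Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gehringer and Li showed that rescaled vector-valued functionals of the fractional Ornstein-Uhlenbeck process converge to a process with independent Wiener and Hermite parts. We give a short proof of their theorem in full, including the logarithmic borderline case, the $L^2$ convergence of the Hermite components and the convergence in H\"older norms. Besides the basic properties of multiple Wiener integrals, we need only hypercontractivity, Burkholder's inequality and Kolmogorov's criterion. We use no Malliavin calculus and no earlier central or non-central limit theorem.
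\end{abstract}

{\scriptsize {\it keywords:} fractional noise, Hermite processes, mixed central and non-central limit theorems, asymptotic independence, H\"older topology}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When a slow variable is driven by a fast stationary process $y^\epsilon$, its effective dynamics are governed by the limits of integrals
\[
X^\epsilon=(X^{1,\epsilon},\dots,X^{N,\epsilon}),\qquad
X^{k,\epsilon}_t=\alpha_{m_k}(\epsilon)\int_0^t G_k(y^\epsilon_s)\,ds .
\]
To pass to the limit in a differential equation one needs these to converge jointly and in a H\"older norm. Here $y^\epsilon$ is the fractional Ornstein-Uhlenbeck (fOU) process with Hurst parameter $H$, and $m_k$ is the Hermite rank of $G_k$. With $H^*(m)=m(H-1)+1$, the normalisation is
\begin{equation}\label{alpha}
\alpha_m(\epsilon)=
\begin{cases}
\epsilon^{-1/2}, & H^*(m)<\frac12,\\
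(\epsilon|\ln\epsilon|)^{-1/2}, & H^*(m)=\frac12,\\
\epsilon^{H^*(m)-1}, & H^*(m)>\frac12.
\end{cases}
\end{equation}

The three regimes are classical for a single component. For sequences, the Wiener limit in the first two is due to Breuer and Major \cite{BM}; the continuous time versions are in \cite{BH02,BC}. In the third the limit is a Hermite process \cite{DM,Taqqu}. Bai and Taqqu \cite{BTa} considered vectors which mix the regimes, for sequences and with Hermite components of rank at most two. For the fOU process, Gehringer and Li \cite{GL} obtained the joint limit for arbitrary ranks, together with H\"older convergence. This is Theorem~\ref{thmA} below.

Their proof draws on five substantial results: Taqqu's analysis of the kernels \cite{Taqqu}, the scalar theorems of \cite{BH02,BC}, the fourth moment theorem with its multivariate form \cite{NuP,NP}, an extension of the asymptotic independence theorem of \cite{NNP}, and Meyer's inequalities, applied as in \cite{NN,CNN}. Recent work has improved the tightness theory. Mansanarez, Poly and Zheng \cite{MPZ} replace Meyer's inequalities, for sequences, by one-step prediction and hypercontractivity. Milesis and Zheng \cite{MZ} and Ben Hariz \cite{BH26} obtain tightness under finite variance alone. These results concern the uniform and Skorokhod topologies and build on the Breuer--Major theorem, and the $L^p$ bounds of \cite{MZ} for $p>2$ still come from Meyer's inequalities.

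In this article we dispense with all five results. We use instead that $y^\epsilon$ is a one-sided moving average of a Wiener process $W$, through three observations.

\begin{enumerate}
\item In the low rank case, the kernel of the leading chaos is \emph{exactly} an average of small translates of the Hermite kernel. It converges because translations are continuous in $L^2$ (Lemma~\ref{lem-hermite}).
\item In the high rank case, borderline included, the increment of $X^{k,\epsilon}$ over an interval is asymptotically a function of the increments of $W$ over \emph{that same interval} (Lemma~\ref{lem-local}). This one estimate gives the Gaussian limit, the joint convergence and the independence from the Hermite part.
\item Conditioning $G(y_s)$ on the past at dyadic distances splits it into martingale differences. This gives the $L^p$ bounds (Proposition~\ref{prop-moments}).
\end{enumerate}

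Each observation has precedents. Hermite processes are obtained by regularising the noise in \cite{PT}. Deducing a Wiener limit from asymptotically independent increments goes back to Ros\'en, see \cite[\S19]{Bill}. Bai and Taqqu \cite{BTb} proved independence of short and long memory limits of polynomial forms by showing joint convergence with the driving noise, using finitely dependent approximations. Our Step~3 is the usual argument for mixing convergence in R\'enyi's sense \cite{AE}. The dyadic splitting belongs to the theory of projective inequalities \cite{McL,PUW}, which was applied to H\"older norms in \cite{Gir}. Conditional expectations of $G(y_s)$ given the past are estimated in \cite{GL2}, and are combined with hypercontractivity in \cite{MPZ}. Our contribution is the estimate of Lemma~\ref{lem-local} and the assembly of these ideas into a direct proof.

\subsection*{Main results}

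Let $H\in(0,1)\setminus\{\frac12\}$ and let $W$ be a two-sided Wiener process. Define the fractional Brownian motion
\[
B_t=C_H\int_\R\big((t-x)_+^{H-\frac12}-(-x)_+^{H-\frac12}\big)\,dW_x,
\]
where $x_+^a=x^a\1_{x>0}$ and $C_H>0$ is such that $\E B_1^2=1$. The stationary solution of $dy^\epsilon_t=-\epsilon^{-1}y^\epsilon_t\,dt+\sigma\epsilon^{-H}dB_t$ is
\begin{equation}\label{fou}
y^\epsilon_t=\frac{\sigma}{\epsilon^H}\int_{-\infty}^te^{-\frac{t-s}\epsilon}\,dB_s
=\frac{\sigma}{\epsilon^H}\int_0^\infty e^{-w}\,(B_t-B_{t-\epsilon w})\,dw .
\end{equation}
The constant $\sigma>0$ is fixed by requiring that $y_t^\epsilon$ have law $\mu=N(0,1)$. We write $y=y^1$, $\rho(u)=\E(y_uy_0)$ and
\[
\kappa=\sigma^2H(2H-1),\qquad b=\sigma C_H\big(H-\tfrac12\big),\qquad h_m=H^*(m)\vee\tfrac12 .
\]
The Hermite polynomials $H_q$ are monic, so that $\|H_q\|_{L^2(\mu)}^2=q!$. A function $G=\sum_qc_qH_q\in L^2(\mu)$ has \emph{rank at least $m$} if $c_q=0$ for $q<m$, and \emph{rank $m$} if also $c_m\ne0$.

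\begin{convention}
The functions $G_1,\dots,G_N$ are ordered so that $H^*(m_k)\le\frac12$ for $k\le n$ (high rank) and $H^*(m_k)>\frac12$ for $k>n$ (low rank), where $0\le n\le N$. We denote the first $n$ components of $X^\epsilon$ by $X^{W,\epsilon}$ and the others by $X^{Z,\epsilon}$.
\end{convention}

\begin{theoremA}[Gehringer--Li]\label{thmA}
Let $G_k=\sum_{q\ge m_k}c_{k,q}H_q\in L^2(\mu)$ have rank $m_k\ge1$, for $k=1,\dots,N$, and let $T>0$.
\begin{enumerate}
\item As $\epsilon\to0$ the following hold.
\begin{enumerate}
\item $(X^{W,\epsilon},X^{Z,\epsilon})\to(X^W,X^Z)$ in finite dimensional distributions, and $X^{Z,\epsilon}_t\to X^Z_t$ in $L^2(\Omega)$ for every $t>0$.
\item If $G_k\in L^{p_k}(\mu)$ with $2\le p_k<\infty$ for every $k$, then the convergence holds weakly in $\C^\gamma([0,T],\R^N)$ for all $0<\gamma<\min_k\big(h_{m_k}-\frac1{p_k}\big)$.
\end{enumerate}
\item The limit is as follows.
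\begin{enumerate}
\item $X^W$ and $X^Z$ are independent.
\item $X^W=(2A)^{1/2}\hat W$ for a standard Wiener process $\hat W$ in $\R^n$, independent of $W$. Thus $\E(X^i_tX^j_s)=2(t\wedge s)A^{i,j}$. If $H^*(m_i)$ and $H^*(m_j)$ are both less than $\frac12$, then
\[
A^{i,j}=\int_0^\infty\E\big(G_i(y_s)G_j(y_0)\big)\,ds=\sum_{q\ge m_i\vee m_j}q!\,c_{i,q}c_{j,q}\int_0^\infty\rho(s)^q\,ds .
\]
If both equal $\frac12$, then $m_i=m_j=m$ and $A^{i,j}=m!\,c_{i,m}c_{j,m}\kappa^m$. If exactly one equals $\frac12$, then $A^{i,j}=0$.
\item For $k>n$,
\[
X^k_t=c_{k,m_k}\,\frac{b^{m_k}\,m_k!}{K(H^*(m_k),m_k)}\,Z^{H^*(m_k),m_k}_t,
\]
where the Hermite processes \eqref{hermite} are all built from $W$.
\end{enumerate}
\end{enumerate}
\end{theoremA}

\begin{remark}
For part 1(b), \cite{GL} assumes $p_k>6$ for $k\le n$ and $H^*(m_k)-\frac1{p_k}>\frac12$ for $k>n$. Our range of $\gamma$ is then the one given there: the minimum is $\frac12-1/\min_{k\le n}p_k$ if $n\ge1$, and $\min_k(H^*(m_k)-\frac1{p_k})$ if $n=0$.
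\end{remark}

\begin{remark}
We have corrected three constants in the statement of the June 2020 version of \cite{GL}. First, the matrix in front of $\hat W$ is a square root of $2A$, as the covariance stated there requires. Second, the integral formula for $A^{i,i}$ diverges when $H^*(m_i)=\frac12$, so the borderline entries must be given separately. Third, the factor $b^{m_k}$ is omitted there. With it, the limit for $G(x)=x$ and $H>\frac12$ is $\sigma B$, in agreement with \cite[\S3.1]{GL}.
\end{remark}

\section{Preliminaries}

Throughout, $\epsilon\in(0,\frac12]$, except in the notation $y=y^1$. Constants hidden in $\lesssim$ may depend on $H$, $T$, the exponents $p$ and the integers $m,q$, but never on $\epsilon$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\mu)$, and $\|\cdot\|$ for that of $L^2(\R^q)$. For an interval $J$, let $\F_J$ be generated by the increments of $W$ within $J$, and let $\F_t=\F_{(-\infty,t]}$. The $q$-fold Wiener-It\^o integral with respect to $W$ is denoted by $I_q$.

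We use the following textbook facts, in which $2\le p<\infty$ and $f\in L^2(\R^q)$ is symmetric.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Integrals of different orders are orthogonal, $\|I_q(f)\|_2^2=q!\|f\|^2$, and $\E[I_q(f)|\F_J]=I_q(f\1_{J^q})$. If $\phi\in L^2(\R)$ has norm one, then $H_q(I_1(\phi))=I_q(\phi^{\otimes q})$. See \cite[\S\S1.1--1.2]{Nualart}.
\item\label{F2} Hypercontractivity: $\|I_q(f)\|_p\le(p-1)^{q/2}\|I_q(f)\|_2$. See \cite[Cor.~2.8.14]{NP}.
\item\label{F3} Burkholder's inequality, followed by Minkowski's: martingale differences $d_1,\dots,d_L$ satisfy $\|\sum_ld_l\|_p\le C_p\sqrt L\,\max_l\|d_l\|_p$. See \cite[Thm.~2.10]{HH}.
\item\label{F4} Kolmogorov's criterion: continuous processes which start at $0$ and satisfy $\|Y_t-Y_s\|_p\le C|t-s|^h$ on $[0,T]$, with a common $C$, form a tight family in $\C^\gamma([0,T])$ for $0<\gamma<h-\frac1p$. See \cite[App.~A]{FV}.
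\end{enumerate}
As usual, tightness refers to the closure of the smooth paths in $\C^\gamma$. On this separable space a law is determined by its finite dimensional distributions.

\subsection{Hermite processes}

Let $H^*(m)>\frac12$, which forces $H>\frac12$. Put $\psi(v)=v_+^{H-3/2}$ and
\[
f_t(x)=\int_0^t\prod_{i=1}^m\psi(s-x_i)\,ds,\qquad x\in\R^m .
\]
By scaling, $\int_\R\psi(s-x)\psi(u-x)\,dx=C|s-u|^{2H-2}$ with $C<\infty$. Hence $\|f_t\|^2=C^m\int_0^t\int_0^t|s-u|^{2H^*(m)-2}\,ds\,du$ is finite. The Hermite process is the continuous version of
\begin{equation}\label{hermite}
Z_t^{H^*(m),m}=\frac{K(H^*(m),m)}{m!}\,I_m(f_t),
\end{equation}
where $K(H^*(m),m)>0$ gives it unit variance at time $1$.

\subsection{Fractional Ornstein-Uhlenbeck processes}

Let $\delta_w(v)=v_+^{H-1/2}-(v-w)_+^{H-1/2}$. Then $B_t-B_{t-w}=C_HI_1(\delta_w(t-\cdot))$, and in particular $\|\delta_w\|=w^H/C_H$. Inserting this in \eqref{fou} gives
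\begin{equation}\label{ma}
y^\epsilon_t=I_1\big(g_\epsilon(t-\cdot)\big),\qquad
g_\epsilon(v)=\epsilon^{-\frac12}g(v/\epsilon),\qquad
g=\sigma C_H\int_0^\infty e^{-w}\delta_w\,dw .
\end{equation}
The function $g$ has norm one and vanishes on $(-\infty,0)$. The process $y^\epsilon$ has the law of $y_{\cdot/\epsilon}$. We need the decay of $\rho$, which is known from \cite{CKM}, and that of
\[
r(u)=\|g\1_{[u,\infty)}\|\le1 .
\]

\begin{lemma}\label{lem-decay}
We have $\rho(u)\sim\kappa u^{2H-2}$ as $u\to\infty$, and for $u\ge0$,
\begin{equation}\label{decay}
|\rho(u)|\lesssim(1+u)^{2H-2},\qquad r(u)\lesssim(1+u)^{H-1}.
\end{equation}
\end{lemma}

\begin{proof}
Twice the covariance of $B_u-B_{u-w}$ and $B_0-B_{-w'}$ is
\[
|u+w'|^{2H}+|u-w|^{2H}-|u+w'-w|^{2H}-|u|^{2H}.
\]
If $w,w'$ are independent standard exponential variables, then $w'-w$ has density $\frac12e^{-|v|}$. So \eqref{fou} yields
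\[
\rho(u)=\frac{\sigma^2}4\int_\R e^{-|v|}\big(|u+v|^{2H}-|u|^{2H}\big)\,dv .
\]
The region $|v|>u/2$ contributes an exponentially small amount. On its complement we expand to second order in $v$, and the linear term cancels. This gives $\rho(u)=\kappa u^{2H-2}+O(u^{2H-3})$, and the first bound follows since $|\rho|\le1$.

For the second, we claim that $\|\delta_w\1_{[u,\infty)}\|\lesssim wu^{H-1}$. If $w\le u/2$, this holds because $|\delta_w(v)|\lesssim wv^{H-3/2}$ for $v\ge u$. If $w>u/2$, it holds because $\|\delta_w\|\lesssim w^H\lesssim wu^{H-1}$. Integrating against $e^{-w}dw$ gives $r(u)\lesssim u^{H-1}$.
\end{proof}

For a bounded interval $J\subset\R$ we set $S^\epsilon_J(G)=\int_JG(y^\epsilon_s)\,ds$, and we abbreviate $S^\epsilon_t=S^\epsilon_{[0,t]}$. By \ref{F1},
\begin{equation}\label{kernel}
S^\epsilon_J(H_q)=I_q\Big(\int_Jg_\epsilon(s-\cdot)^{\otimes q}\,ds\Big).
\end{equation}
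Consequently, for centred $G=\sum c_qH_q$ and $G'=\sum c_q'H_q$ in $L^2(\mu)$,
\begin{equation}\label{cov}
\E\big(S^\epsilon_t(G)S^\epsilon_t(G')\big)=2\epsilon t\sum_q q!\,c_qc_q'\int_0^{t/\epsilon}\Big(1-\frac{\epsilon v}t\Big)\rho(v)^q\,dv .
\end{equation}

\begin{lemma}\label{lem-L2}
Let $G=\sum_{q\ge m}c_qH_q\in L^2(\mu)$ with $m\ge1$, and let $0<t\le T$.
\begin{enumerate}[label=(\alph*)]
\item $\alpha_m(\epsilon)\|S^\epsilon_t(G)\|_2\lesssim t^{h_m}\|G\|_2$.
\item If $H^*(m)\ge\frac12$, then $\alpha_m(\epsilon)\|S^\epsilon_t(G-c_mH_m)\|_2\to0$.
\item In the setting of Theorem~\ref{thmA}, $\E(X^{i,\epsilon}_tX^{j,\epsilon}_t)\to2tA^{i,j}$ for $i,j\le n$. In particular $A$ is positive semi-definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{cov}, $|\rho|\le1$ and \eqref{decay},
\[
\|S^\epsilon_t(G)\|_2^2\lesssim\epsilon t\,\|G\|_2^2\int_0^{t/\epsilon}(1+v)^{2H^*(m)-2}\,dv .
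\]
In the three cases of \eqref{alpha}, the integral is at most a constant times $1$, $|\ln\epsilon|$ and $(t/\epsilon)^{2H^*(m)-1}$ respectively.

(b) Apply (a) with $m+1$, and note that $\alpha_m(\epsilon)/\alpha_{m+1}(\epsilon)\to0$.

(c) If $H^*(m_i)$ and $H^*(m_j)$ are less than $\frac12$, use dominated convergence in \eqref{cov}. Suppose now that $H^*(m_i)=\frac12$ and write $m=m_i$. By (a) and (b) we may replace $G_i$ by $c_{i,m}H_m$. If $m_j>m$, the covariance then vanishes. If $m_j=m$, only the term $q=m$ of \eqref{cov} remains. Since $\rho(v)^m\sim\kappa^m/v$, its integral is asymptotic to $\kappa^m|\ln\epsilon|$.
\end{proof}

\section{Proof of Theorem A}

We prove one lemma for each kind of limit, then the moment bounds, and then combine them.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-hermite}
If $H^*(m)>\frac12$, then $\alpha_m(\epsilon)S^\epsilon_t(H_m)\to b^mI_m(f_t)$ in $L^2(\Omega)$.
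\end{lemma}

\begin{proof}
Since $H>\frac12$, we have $\delta_w(v)=(H-\frac12)\int_0^w\psi(v-z)\,dz$. Hence \eqref{ma} becomes
\[
\epsilon^{H-1}g_\epsilon(v)=b\int_0^\infty e^{-w}\psi(v-\epsilon w)\,dw .
\]
As $\alpha_m(\epsilon)=\epsilon^{m(H-1)}$, formula \eqref{kernel} and Tonelli's theorem show that the kernel of $\alpha_m(\epsilon)S^\epsilon_t(H_m)$ is
\[
x\mapsto b^m\int_{\R_+^m}e^{-(w_1+\dots+w_m)}f_t(x+\epsilon w)\,dw .
\]
Its distance from $b^mf_t$ in $L^2(\R^m)$ is at most
\[
b^m\int_{\R_+^m}e^{-(w_1+\dots+w_m)}\,\|f_t(\cdot+\epsilon w)-f_t\|\,dw .
\]
This tends to $0$ by continuity of translations and dominated convergence.
\end{proof}

\begin{lemma}[Locality]\label{lem-local}
If $H^*(q)\le\frac12$ and $J$ is a bounded interval, then
\[
\alpha_q(\epsilon)\,\big\|S^\epsilon_J(H_q)-\E[S^\epsilon_J(H_q)|\F_J]\big\|_2\to0 .
\]
\end{lemma}

\begin{proof}
By stationarity we may take $J=[0,t]$. Let $f$ be the kernel in \eqref{kernel}. By \ref{F1}, the square of the norm above is $q!\int_{\R^q\setminus J^q}f^2$. Now $f(x)=0$ if some $x_i>t$, so only points with a negative coordinate contribute. Since $f$ is symmetric,
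\begin{align*}
\int_{\R^q\setminus J^q}f^2\le q\int_{\{x_1<0\}}f^2
&=q\int_0^t\!\!\int_0^t\Big(\int_{-\infty}^0g_\epsilon(s-x)g_\epsilon(u-x)\,dx\Big)\rho\Big(\frac{s-u}\epsilon\Big)^{q-1}ds\,du\\
&\le q\int_0^t\!\!\int_0^t r\Big(\frac s\epsilon\Big)\,r\Big(\frac u\epsilon\Big)\,\Big|\rho\Big(\frac{s-u}\epsilon\Big)\Big|^{q-1}ds\,du ,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Put $\beta=\min\{(q-1)(2-2H),H\}$. By \eqref{decay}, $r(v)\lesssim v^{H-1}$ and $|\rho(v)|^{q-1}\lesssim|v|^{-\beta}$. The right hand side is therefore at most a constant times
\[
\epsilon^{2-2H+\beta}\int_0^t\!\!\int_0^ts^{H-1}u^{H-1}|s-u|^{-\beta}\,ds\,du .
\]
The double integral equals $2\int_0^ts^{2H-1-\beta}ds\int_0^1v^{H-1}(1-v)^{-\beta}dv$, which is finite because $\beta\le H<1$. The exponent of $\epsilon$ is
\[
2-2H+\beta=\min\{2-2H^*(q),\,2-H\}.
\]
If $H^*(q)<\frac12$, it exceeds $1$, while $\alpha_q(\epsilon)^2=\epsilon^{-1}$. If $H^*(q)=\frac12$, it equals $1$, while $\alpha_q(\epsilon)^2=\epsilon^{-1}|\ln\epsilon|^{-1}$. In both cases the product tends to $0$.
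\end{proof}

\subsection{Moment bounds}

In this subsection $2\le p<\infty$, and $G=\sum_{q\ge m}c_qH_q\in L^p(\mu)$ has rank at least $m\ge1$.

\begin{lemma}\label{lem-cond}
For $s\in\R$ and $u\ge0$,
\[
\big\|\E[G(y_s)|\F_{s-u}]\big\|_p\lesssim(1+u)^{H^*(m)-1}\|G\|_p .
\]
\end{lemma}

\begin{proof}
Let $\lambda=2\sqrt{p-1}\,r(u)$. By \eqref{decay} it suffices to bound the left hand side by $\lambda^m\|G\|_p$. If $\lambda\ge1$ this is Jensen's inequality, so let $\lambda<1$. By \ref{F1}, $\E[H_q(y_s)|\F_{s-u}]$ lies in the $q$-th chaos and has $L^2$ norm $\sqrt{q!}\,r(u)^q$. Since $|c_q|\sqrt{q!}\le\|G\|_2$, \ref{F2} gives
\[
\big\|\E[G(y_s)|\F_{s-u}]\big\|_p\le\|G\|_2\sum_{q\ge m}(\lambda/2)^q\le\lambda^m\|G\|_p. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop-moments}
For $0<t\le T$ we have $\alpha_m(\epsilon)\|S^\epsilon_t(G)\|_p\lesssim t^{h_m}\|G\|_p$.
\end{proposition}

\begin{proof}
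Suppose first that $H^*(m)<\frac12$. For $j\ge0$ set
\[
Y^j_s=\E[G(y_s)|\F_{s+1-2^j}]-\E[G(y_s)|\F_{s+1-2^{j+1}}].
\]
Time shifts of $W$ act continuously on $L^p$, so $s\mapsto Y_s^j$ is continuous and can be integrated in $L^p$. By Lemma~\ref{lem-cond}, $\|Y^j_s\|_p\lesssim2^{j(H^*(m)-1)}\|G\|_p$, and $G(y_s)=\sum_{j\ge0}Y^j_s$ in $L^p$, uniformly in $s$.

Fix $j$ and let $\ell=2^j$. For each $s$, the variables $Y^j_s,Y^j_{s+\ell},Y^j_{s+2\ell},\dots$ are martingale differences. Indeed, $Y^j_{s+l\ell}$ is $\F_{s+1+(l-1)\ell}$-measurable and has mean zero given $\F_{s+1+(l-2)\ell}$. Hence \ref{F3} gives, for every $\tau>0$,
\begin{align*}
\Big\|\int_0^\tau Y^j_s\,ds\Big\|_p
&\le\int_0^{\ell\wedge\tau}\Big\|\sum_{l\ge0:\ s+l\ell\le\tau}Y^j_{s+l\ell}\Big\|_p\,ds\\
&\lesssim(\ell\wedge\tau)\Big(1+\frac\tau\ell\Big)^{\frac12}\ell^{H^*(m)-1}\|G\|_p
\le\sqrt{2\tau}\;2^{j(H^*(m)-\frac12)}\|G\|_p .
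\end{align*}
Summing over $j$ gives $\|\int_0^\tau G(y_s)\,ds\|_p\lesssim\sqrt\tau\,\|G\|_p$. The same norm is trivially at most $\tau\|G\|_p$, so it is $\lesssim\tau^h\|G\|_p$ for every $h\in[\frac12,1]$. Rescaling time, we obtain
\begin{equation}\label{high}
\|S^\epsilon_t(G)\|_p\lesssim\epsilon^{1-h}t^h\|G\|_p,\qquad h\in[\tfrac12,1].
\end{equation}
The choice $h=\frac12$ proves the claim in this case.

Now let $H^*(m)\ge\frac12$. Write $G=P+\tilde G$, where $P$ consists of the finitely many terms $c_qH_q$ with $H^*(q)\ge\frac12$. Each of these satisfies the required bound, by \ref{F2} and Lemma~\ref{lem-L2}(a). Also $\|P\|_p\lesssim\|G\|_2$, so $\|\tilde G\|_p\lesssim\|G\|_p$. Finally we apply \eqref{high} to $\tilde G$ with $h=h_m$, and use $\alpha_m(\epsilon)\lesssim\epsilon^{h_m-1}$.
\end{proof}

\subsection{Concluding the proof}

For a bounded interval $J\subset\R$, let $X_J^{k,\epsilon}=\alpha_{m_k}(\epsilon)S_J^\epsilon(G_k)$ and let $W_J$ be the increment of $W$ over $J$. We take $\hat W$ two-sided and independent of $W$, and set $X^W=(2A)^{1/2}\hat W$. The horizon $T$ is arbitrary, so the preceding estimates apply to every such $J$.

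\medskip\noindent
\textbf{Step 1, the Wiener components.}
For $\theta\in\R^n$ and $\eta\in\R$, with $\eta=0$ if $H<\frac12$, put
\[
V^\epsilon_J(\theta,\eta)=\theta\cdot X^{W,\epsilon}_J+\eta W_J,\qquad \nu(\theta,\eta)=2\,\theta\cdot A\theta+\eta^2 .
\]
We claim that for intervals $J_1,\dots,J_L$ with disjoint interiors and any such pairs $(\theta_l,\eta_l)$,
\begin{equation}\label{claim}
\E\exp\Big(\ii\sum_{l}V^\epsilon_{J_l}(\theta_l,\eta_l)\Big)\to\exp\Big(-\frac12\sum_l\nu(\theta_l,\eta_l)|J_l|\Big).
\end{equation}
This says that $X^{W,\epsilon}\to X^W$ in finite dimensional distributions and, if $H>\frac12$, that $(X^{W,\epsilon},W)\to(X^W,W)$ in the same sense.

Truncate the Hermite expansions of the $G_k$ at degree $M\ge\max_km_k$. By Lemma~\ref{lem-L2}(a), this changes the left hand side of \eqref{claim} by an amount which tends to $0$ as $M\to\infty$, uniformly in $\epsilon$. The corresponding matrices converge to $A$, by their definition. We may therefore assume that $G_1,\dots,G_n$ are polynomials.

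For $k\le n$ and $q\ge m_k$ we have $\alpha_{m_k}(\epsilon)\lesssim\alpha_q(\epsilon)$. So Lemma~\ref{lem-local} gives $\|V^\epsilon_J-\E[V^\epsilon_J|\F_J]\|_2\to0$. The $\sigma$-fields $\F_{J_l}$ are independent and $x\mapsto e^{\ii x}$ is Lipschitz, hence
\begin{equation}\label{factor}
\E\exp\Big(\ii\sum_lV^\epsilon_{J_l}(\theta_l,\eta_l)\Big)-\prod_l\E\exp\big(\ii V^\epsilon_{J_l}(\theta_l,\eta_l)\big)\to0 .
\end{equation}
It remains to prove \eqref{claim} for a single interval, which by stationarity we take to be $[0,t]$.

Fix $(\theta,\eta)$ and write $V^\epsilon_s=V^\epsilon_{[0,s]}(\theta,\eta)$, $\nu=\nu(\theta,\eta)$ and $\chi_\epsilon(s)=\E e^{\ii V^\epsilon_s}$. If $H>\frac12$, then $m_k\ge2$ for $k\le n$, so $X^{W,\epsilon}$ is uncorrelated with $W$. Thus in all cases Lemma~\ref{lem-L2}(c) gives $\E(V^\epsilon_s)^2\to\nu s$. Moreover $\E V_s^\epsilon=0$, and $\E|V^\epsilon_s|^3\le Cs^{3/2}$ for $s\le t$ by Proposition~\ref{prop-moments}. Here and in the next two displays $C$ depends on none of $s$, $L$ and $\epsilon$. By Taylor's formula,
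\[
\limsup_{\epsilon\to0}\big|\chi_\epsilon(s)-e^{-\nu s/2}\big|\le Cs^{3/2},\qquad s\le t .
\]
Cut $[0,t]$ into $L$ equal pieces. By \eqref{factor} and stationarity, $\chi_\epsilon(t)-\chi_\epsilon(t/L)^L\to0$. Since $|z^L-w^L|\le L|z-w|$ on the unit disc,
\[
\limsup_{\epsilon\to0}\big|\chi_\epsilon(t)-e^{-\nu t/2}\big|\le CL\,(t/L)^{3/2}.
\]
Letting $L\to\infty$ proves \eqref{claim}.

\medskip\noindent
\textbf{Step 2, the Hermite components.}
For $k>n$, Lemma~\ref{lem-L2}(b) and Lemma~\ref{lem-hermite} give $X^{k,\epsilon}_t\to c_{k,m_k}b^{m_k}I_{m_k}(f_t)$ in $L^2(\Omega)$, where $f_t$ is the kernel of order $m_k$. By \eqref{hermite}, this is the limit stated in part 2(c).

\medskip\noindent
\textbf{Step 3, joint convergence.}
If $H<\frac12$, then $n=N$ and there is nothing to add. Let $H>\frac12$. Let $\xi^\epsilon$ and $\zeta^\epsilon$ be finite linear combinations of values of the components of $X^{W,\epsilon}$ and $X^{Z,\epsilon}$ respectively. Let $\xi$ and $\zeta$ be the same combinations for $X^W$ and $X^Z$. By Step~1,
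\[
\E\big(e^{\ii\xi^\epsilon}\Phi\big)\to\E\big(e^{\ii\xi}\big)\,\E(\Phi)
\]
whenever $\Phi$ is a bounded continuous function of finitely many values of $W$. Such $\Phi$ are dense in $L^1(\F_\R)$, and both sides are $1$-Lipschitz in $\Phi\in L^1$. The convergence therefore extends to $\Phi=e^{\ii\zeta}$. Since $\zeta^\epsilon\to\zeta$ in $L^2(\Omega)$ by Step~2, we conclude that
\[
\E e^{\ii(\xi^\epsilon+\zeta^\epsilon)}\to\E e^{\ii\xi}\;\E e^{\ii\zeta}.
\]
This proves parts 1(a) and 2.

\medskip\noindent
\textbf{Step 4, H\"older convergence.}
By stationarity and Proposition~\ref{prop-moments},
\[
\|X^{k,\epsilon}_t-X^{k,\epsilon}_s\|_{p_k}\lesssim|t-s|^{h_{m_k}}\|G_k\|_{p_k},\qquad s,t\in[0,T].
\]
By \ref{F4}, each component, and hence the vector $X^\epsilon$, is tight in $\C^\gamma$ for the stated values of $\gamma$. Part 1(a) identifies the limit, which proves part 1(b). \qed

\begin{remark}
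The classical case $H=\frac12$, with the scaling $\epsilon^{-1/2}$ for every rank, is covered by the same proof. For $H<\frac12$ we used only that $y^\epsilon$ is a moving average as in \eqref{ma}, with a one-sided kernel of norm one satisfying \eqref{decay}. For the ordinary Ornstein-Uhlenbeck process $r(u)=\rho(u)=e^{-u}$, so \eqref{decay} holds with $\frac14$ in place of $H$.
\end{remark}

\end{document}
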